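\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\gn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Heisenberg groups and cohomology growth on $U(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Marshall's sharp bounds for cohomology growth on $U(3)$, in which a finite Heisenberg group takes the place of the comparison of orbital integrals.
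\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a CM extension. A Hermitian form on $E^3$ that has signature $(2,1)$ at one real place and is definite at the others gives rise to congruence lattices $\Gamma \subset U(2,1;\R)$. To such a lattice and an ideal $\gn$ of $F$ one attaches a complex hyperbolic surface $Y(\gn)$ of principal level $\gn$, whose volume is comparable to an index $V(\gn) \asymp N\gn^8$. Write $\beta^1_{(2)}(Y(\gn))$ for the dimension of its space of $L^2$ harmonic 1-forms. Section \ref{quotients} contains the definitions, together with the exact form of the theorem below.

For cocompact $\Gamma$, Sarnak and Xue \cite{SX} proved that $\beta^1_{(2)}(Y(\gn)) \ll_\epsilon V(\gn)^{7/12+\epsilon}$, and conjectured that $7/12$ could be lowered to $1/2$. Marshall \cite{M} found the true exponent.

\begin{theorem}[Marshall]
\label{main}
The bound $\beta^1_{(2)}(Y(\gn)) \ll V(\gn)^{3/8}$ holds for every $\Gamma$, and the bound $\beta^1_{(2)}(Y(\gn)) \gg V(\gn)^{3/8}$ holds once $\Gamma$ is small enough.
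\end{theorem}

Marshall starts from Rogawski's classification \cite{R1, R2}, which places the representations contributing to $H^1$ in packets indexed by characters of $U(1)$. The problem is then to count the vectors of level $\gn$ in a packet, and the difficulty lies at the inert primes. He solves it by extending the fundamental lemma for $(U(3), U(2) \times U(1))$ to principal congruence subgroups, which requires reworking the lattice counts in a proof of that lemma. One may instead quote a general theorem of Ferrari \cite{Fe} on the transfer of these subgroups, as Gerbelli-Gauthier \cite{G} does in her proof of the upper bound for cocompact towers of prime power level. For endoscopic results in higher rank, see \cite{MS, DG}.

We keep the classification as our starting point, and also Marshall's plan of summing local dimensions over characters. The count itself is done with no orbital integrals, transfers or endoscopic character identities. In their place we use one fact, due to Gelbart and Rogawski \cite{GR}: a packet at a nonsplit prime is cut out by the center from two Weil representations. Like the classification, this is a qualitative statement which does not involve the level. Our main step is to observe that a vector in the Weil representation which is fixed by small transvections is also fixed by a lattice in the Heisenberg group. At an inert prime $\p$ of norm $q$, this identifies the vectors of level $\p^r$ in the two Weil representations with the Heisenberg representations attached to $(\cO_E/\p^r)^3$ and $(\cO_E/\p^{r-1})^3$. Their dimensions are $q^{3r}$ and $q^{3r-3}$, which is the source of the growth rate $N\gn^3$.

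The use of the Weil representation in this subject is not new. Cossutta and Marshall \cite{CM} control the level of theta lifts in $\p$-adic towers by means of the lattice model, and Marshall suggests in \cite{M} that such towers could be treated by lifting from $U(2)$. Proposition \ref{heis} below is in the spirit of the lattice model results of \cite[Chapter 5]{MVW} and \cite{W}, and the trace identity in it goes back to Howe \cite{Ho}. The local constituents of the Weil representation of $U(3)$ were studied by Moen \cite{Mo}, and Liu \cite[Theorem 1.1]{L} expresses the Albanese variety of a unitary Shimura variety in terms of fixed vectors in Weil representations.

\section{Notation}

\subsection{Number fields}

We write $\cO$ and $\A$ for the integers and adeles of $F$, and $N$ for the norm from $E$ to $F$ as well as for the absolute norm of an ideal. If $v$ is a place of $F$, put $E_v = E \otimes_F F_v$. If $v$ is finite, we denote the maximal ideal of $\cO_v$ by $\p = (\varpi)$, and its norm by $q$ or $q_v$.

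Let $\mu$ be a Hecke character of $E$ extending the quadratic character of $\A^\times$ attached to $E/F$. As in \cite{M}, $S$ is a finite set made up of the infinite places and a set $S_f$ of finite ones. We require $S_f$ to include the dyadic places, the places over which $E/F$ or $\mu$ ramifies, and some nonsplit place.

\subsection{Unitary groups}

Let $G$ be the unitary group of a Hermitian form on $E^3$ which is indefinite at exactly one real place $v_0$. We identify its center $Z$ with the norm one torus $U(1)$, so that $\det$ maps $G$ to $Z$. At each finite place we identify $G_v$ with the unitary group of the form
\[
h(x,y) = x_1 \overline{y}_3 - x_2 \overline{y}_2 + x_3 \overline{y}_1
\]
on $E_v^3$, as in \cite[Section 2.2]{M}. Let $L \subset E_v^3$ be the lattice of integral vectors, with standard basis $e_1, e_2, e_3$. Let $G_v(0)$ be the stabilizer of $L$, and let $G_v(r)$ be the kernel of its action on $L/\varpi^r L$. We write $G_v'(r)$ for the subgroup of $G_v(r)$ on which $\det = 1$, and put $Z_v(r) = Z_v \cap G_v(r)$. The matrices $\diag(1,z,1)$ show that $\det G_v(r) = Z_v(r)$.

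\subsection{Adelic quotients}
\label{quotients}

Fix a maximal compact subgroup $K_\infty \subset G_\infty$, and compact open subgroups $K_v \subset G_v$ for $v \in S_f$. The choice of the $K_v$ plays the role of the choice of $\Gamma$. For $\gn$ prime to $S_f$, let $K_v(\gn)$ be $K_v$ if $v \in S_f$ and $G_v(\ord_v \gn)$ if $v \notin S$. Put $K(\gn) = K_\infty \prod_{v \nmid \infty} K_v(\gn)$, and
\[
Y(\gn) = G(F) \backslash G(\A) / K(\gn) Z(\A), \qquad V(\gn) = \prod_{v | \gn} | G_v(0) Z_v : K_v(\gn) Z_v |.
\]
The factor of $V(\gn)$ at $v$ is $q^{8 \ord_v \gn}(1-q^{-2})(1 \mp q^{-3})$, with the upper sign when $v$ is split, and so $V(\gn) \asymp N\gn^8$. Theorem \ref{main}, in the precise form of \cite[Section 2.3]{M}, therefore says that $\beta^1_{(2)}(Y(\gn)) \ll N\gn^3$ for any choice of the $K_v$, and that $\beta^1_{(2)}(Y(\gn)) \gg N\gn^3$ if the $K_v$ are small enough. Implied constants may depend on $G$, $\mu$, $S$ and the $K_v$, but not on $\gn$.

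\section{The packets $\Pi(\theta)$}
\label{packets}

A unitary character $\theta$ of $Z(F) \backslash Z(\A)$ gives the character $(g,z) \mapsto \theta(\det g) (\theta^{-2} \mu^{-1})(z)$ of $U(2) \times U(1)$. Rogawski attaches to it a packet $\Pi(\theta) = \otimes_v \Pi_v(\theta_v)$ of representations of $G(\A)$ with trivial central character. This section lists the results we shall quote. Those of Sections \ref{split}--\ref{global} are from \cite[Chapters 12--15]{R1} and \cite{R2}, and we take them in the form used in \cite[Section 3]{M}.

\subsection{Split finite places}
\label{split}

A place $w$ above a split place $v$ gives isomorphisms $G_v \simeq GL_3(F_v)$ and $Z_v \simeq F_v^\times$. Put $\gamma = \theta_v \mu_w$. The only member $\pi^n$ of $\Pi_v(\theta_v)$ is unitarily induced from the character $(g,a) \mapsto \gamma(\det g) \gamma(a)^{-2}$ of the standard parabolic subgroup $P$ with Levi factor $GL_2 \times GL_1$.

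Its fixed vectors can be read off at once. Since $G_v = P G_v(0)$ and $G_v(r)$ is normal in $G_v(0)$, each double coset in $P \backslash G_v / G_v(r)$ supports a line of fixed vectors if the inducing character is trivial on $P \cap G_v(r)$, and none otherwise. Thus
\begin{equation}
\label{splitdim}
\dim (\pi^n)^{G_v(r)} =
\begin{cases}
| \mathbb{P}^2(\cO_v / \p^r) | & \text{if $\gamma$ is trivial on $Z_v(r)$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
The first value is $1$ for $r = 0$, and $q^{2r}(1 + q^{-1} + q^{-2})$ for $r \ge 1$.

\subsection{Nonsplit finite places}

Here $\Pi_v(\theta_v)$ consists of a nontempered representation $\pi^n$ and a supercuspidal representation $\pi^s$. Models for both are given in Section \ref{weil}.

\subsection{Real places}

At a real place we have $\mu_v(z) = (z/|z|)^{2t_v+1}$ with $t_v \in \Z$. Let $\Theta$ be the set of $\theta$ such that $\theta_v(z)$ equals $z^{-t_v}$ or $z^{-t_v-1}$ at each real $v$. There are two irreducible unitary representations $J^\pm$ of $G_\infty$ with $H^1(\g, K_\infty; J^\pm) \neq 0$, and for both this space is a line. The archimedean component of $\Pi(\theta)$ contains exactly one of $J^\pm$ if $\theta \in \Theta$, and no other $\theta$ gives rise to either of them.

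\subsection{Global packets}
\label{global}

The members of $\Pi(\theta)$ are the products $\pi = \otimes_v \pi_v$ with $\pi_v \in \Pi_v(\theta_v)$ for all $v$ and $\pi_v = \pi^n$ for almost all $v$. These packets are pairwise disjoint, and every $\pi$ in the discrete spectrum with trivial central character and $\pi_\infty = J^\pm$ lies in one of them. A member of $\Pi(\theta)$ with $\pi_\infty = J^\pm$ has discrete multiplicity $1$ if the number of finite places with $\pi_v = \pi^s$ has a certain parity, depending only on $\theta$, and has multiplicity $0$ otherwise. We let $\Pi^+(\theta)$ be the set of members with $\pi_\infty = J^\pm$ and multiplicity $1$.

\subsection{Weil representations}
\label{weil}

Let $v$ be finite and nonsplit. Choose $\delta \in E_v^\times$ of trace zero, taking it to be a unit if $v \notin S$, and give $E_v^3$ the symplectic form $\langle x, y \rangle = \tr_{E/F}( \delta h(x,y) )$. For a nontrivial character $\psi$ of $F_v$, let $(\rho, \cS)$ be the smooth irreducible representation of the associated Heisenberg group with central character $\psi$, so that
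\[
\rho(x) \rho(y) = \psi( \tfrac{1}{2} \langle x, y \rangle ) \rho(x+y), \qquad x, y \in E_v^3.
\]
We need the following standard consequence of the Stone--von Neumann theorem; see \cite[Chapter 2]{MVW}.
\begin{enumerate}
\item[(H)] Let $M \subset E_v^3$ be a lattice with $\psi( \frac{1}{2} \langle M, M \rangle ) = 1$, so that $\rho|_M$ is a homomorphism, and let $M^\perp = \{ x : \psi( \langle x, M \rangle ) = 1 \}$. The space $\cS^M$ of vectors fixed by $\rho(M)$ is irreducible under $\rho(M^\perp)$, and has dimension $|M^\perp : M|^{1/2}$.
\end{enumerate}

The character $\mu$ determines a Weil representation $\omega_\psi$ of $G_v$ on $\cS$ (\cite[Section 3]{GR}, \cite{K}). It is smooth, and satisfies
\begin{equation}
\label{cov}
\omega_\psi(g) \rho(x) \omega_\psi(g)^{-1} = \rho(gx).
\end{equation}
We use the mixed model, in which $\cS$ is the space of locally constant, compactly supported functions $\phi : E_v \to \cF$, where $\cF$ is the Heisenberg representation of $E_v e_2$. For $b \in F_v$, let $n(b) \in G_v$ be the transvection that fixes $e_1$ and $e_2$ and sends $e_3$ to $e_3 + b \delta^{-1} e_1$. For $t \in E_v^\times$, let $d(t) = \diag(t, 1, \overline{t}^{-1})$. Then, for $c \in E_v$,
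\begin{align}
\label{rho}
\rho(c e_1) \phi(y) & = \psi( \tr_{E/F}( \delta y \overline{c} ) ) \phi(y), & \rho(c e_3) \phi(y) & = \phi(y + c), \\
\label{omega}
\omega_\psi(n(b)) \phi(y) & = \psi( b N y ) \phi(y), & \omega_\psi(d(t)) \phi(y) & = \mu(t) |t|_{E_v}^{1/2} \phi( \overline{t} y ).
\end{align}
Relation (\ref{cov}) determines $\omega_\psi$ up to a character of the determinant, and the last formula fixes this normalization.

Gelbart and Rogawski \cite[Section 5.1]{GR} show that if $\psi'(x) = \psi(ax)$, where $a \in F_v^\times$ is not a norm from $E_v$, then the two members of the packet are the spaces of invariants of the compact group $Z_v$ in the twists of $\omega_\psi$ and $\omega_{\psi'}$:
\begin{equation}
\label{GR}
\Pi_v(\theta_v) = \big\{ (\omega_\psi \otimes \theta_v \circ \det)^{Z_v}, \ (\omega_{\psi'} \otimes \theta_v \circ \det)^{Z_v} \big\}.
\end{equation}
A restatement in terms of Langlands parameters is in \cite[Section 3]{Ha}. We shall not need to know which of the two is supercuspidal.

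\section{Proof of Theorem \ref{main}}

\subsection{The upper bound}
\label{upper}

Matsushima's formula (see \cite{BG} for the noncompact case) and Section \ref{packets} give
\begin{equation}
\label{mats}
\beta^1_{(2)}(Y(\gn)) = \sum_{\theta \in \Theta} \, \sum_{\pi \in \Pi^+(\theta)} \, \prod_{v \nmid \infty} \dim \pi_v^{K_v(\gn)}.
\end{equation}
Forgetting the parity condition, we obtain
\begin{equation}
\label{drop}
\beta^1_{(2)}(Y(\gn)) \le \sum_{\theta \in \Theta} \prod_{v \nmid \infty} D_v(\theta), \qquad \text{where} \quad D_v(\theta) = \sum_{\pi_v \in \Pi_v(\theta_v)} \dim \pi_v^{K_v(\gn)}.
\end{equation}
At inert places, $D_v(\theta)$ is controlled by the next proposition. By the conductor of $\psi$ we mean the largest fractional ideal in its kernel.

\begin{prop}
\label{heis}
Let $v \notin S$ be inert, let $r \ge 0$, and let $\psi$ have conductor $\p^s$, where $s = r$ or $s = r-1$. Let $X$ be the space of $G_v'(r)$-fixed vectors in $\omega_\psi$. If $s = -1$ then $X = 0$. If $s \ge 0$ then $\dim X = q^{3s}$, the group $G_v(r)$ acts trivially on $X$, and
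\begin{equation}
\label{trace}
| \tr( k \,|\, X ) |^2 = \# \{ x \in L / \varpi^s L : kx = x \} \qquad \text{for all } k \in G_v(0).
\end{equation}
\end{prop}

\begin{proof}
Let $\phi \in X$. It is fixed by $n(b)$ for all $b \in \p^r$, so by (\ref{omega}) any $y$ in its support satisfies $r + 2 \ord y \ge s \ge r-1$. Hence $\phi$ is supported on $\cO_{E_v}$, and by (\ref{rho}) it is fixed by $\rho(c e_1)$ for all $c \in \varpi^s \cO_{E_v}$. As $X$ is stable under $G_v(0)$, relation (\ref{cov}) lets us replace $e_1$ here by any vector in its $G_v(0)$-orbit. The elements
\begin{equation}
\label{basis}
\begin{pmatrix} & & 1 \\ & 1 & \\ 1 & & \end{pmatrix}, \qquad \begin{pmatrix} 1 & 1 & 1/2 \\ & 1 & 1 \\ & & 1 \end{pmatrix}
\end{equation}
show that this orbit contains the basis $e_1$, $e_3$, $\frac{1}{2} e_1 + e_2 + e_3$ of $L$. If $s = -1$, the vector $e_3$ shows that $\phi$ is invariant under translation by $\varpi^{-1} \cO_{E_v}$, and the support condition forces $\phi = 0$. If $s \ge 0$, then (H) applies to $M = \varpi^s L$, with $M^\perp = L$, and we have shown that $X \subseteq \cS^M$.

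By (H), the space $\cS^M$ has dimension $q^{3s}$ and the operators $\rho(x)$ with $x \in L$ span its endomorphism algebra. On $\cS^M$ they depend only on the class of $x$ in $L/M$. There are $q^{6s}$ classes, so they form a basis. The group $G_v(0)$ preserves $\cS^M$, and by (\ref{cov}) conjugation by $\omega_\psi(k)$ permutes this basis as $k$ permutes $L/M$. Taking the trace of this conjugation gives (\ref{trace}) with $\cS^M$ in place of $X$. We also see that $G_v(r)$ acts on $\cS^M$ by scalars, that is, by a smooth character $\chi$ invariant under conjugation by $G_v(0)$. It remains to prove that $\chi = 1$, for then $X = \cS^M$.

By (\ref{rho}), the functions in $\cS^M$ are supported on $\cO_{E_v}$ and invariant under $\varpi^s \cO_{E_v}$. Since $\mu$ is unramified, (\ref{omega}) shows that $\chi(d(t)) = 1$ whenever $d(t) \in G_v(r)$. Suppose that $\chi \neq 1$, and let $j \ge r$ be the largest integer for which $\chi$ is nontrivial on $G_v(j)$. The quotient $G_v(j) / G_v(j+1)$ is $U_3(\F_q)$ if $j = 0$, and is its Lie algebra if $j \ge 1$. In the first case $\chi$ factors through the determinant, as $SU_3(\F_q)$ is perfect for $q \ge 3$. In the second it factors through the trace, as the pairing $\tr(AB)$ identifies invariant characters of the Lie algebra with elements commuting with $U_3(\F_q)$, and these are scalar. But the elements $d(t) \in G_v(j)$ realize every determinant $t / \overline{t}$ in the first case, and, with $t = 1 + \varpi^j a$, every trace $a - \overline{a}$ in the second. So $\chi$ is trivial on $G_v(j)$, a contradiction.
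\end{proof}

For $v \notin S$, put $u_v = | Z_v(0) : Z_v(\ord_v \gn) |$.

\begin{prop}
\label{good}
Let $v \notin S$ and $r = \ord_v \gn$. If $\theta_v$ is nontrivial on $Z_v(r)$ then $D_v(\theta) = 0$. Otherwise $D_v(\theta) = 1$ if $r = 0$, and
\[
\left| \frac{ u_v D_v(\theta) }{ q^{3r} } - 1 \right| \le \frac{3}{q^2} \qquad \text{if } r \ge 1.
\]
\end{prop}

\begin{proof}
If $v$ is split, this follows from (\ref{splitdim}): for $r \ge 1$ we have $u_v = q^r(1 - q^{-1})$, so that the nonzero value of $u_v D_v(\theta)$ is $q^{3r}(1 - q^{-3})$.

Let $v$ be inert. As $\varpi$ is not a norm, we may take the two characters in (\ref{GR}) to have conductors $\p^r$ and $\p^{r-1}$. Let $\psi$ be either of them, with $s$ and $X$ as in Proposition \ref{heis}. The $G_v(r)$-fixed vectors of $\omega_\psi \otimes \theta_v \circ \det$ lie in $X$, on which $G_v(r)$ now acts by $\theta_v \circ \det$. They therefore make up all of $X$ if $\theta_v$ is trivial on $Z_v(r)$, and vanish if it is not. This proves the first assertion, and also the second because $Z_v \subset G_v(0)$.

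In the remaining case, the member of the packet attached to $\psi$ contributes
\[
\sum_{z \in Z_v / Z_v(r)} \theta_v(z)^3 \tr( \omega_\psi(z) \,|\, X )
\]
to $u_v D_v(\theta)$. The term $z = 1$ is $q^{3s}$. For $0 \le j < r$, there are at most $q^{r-j}$ terms with $\ord(z-1) = j$, since $|Z_v(i) : Z_v(i+1)|$ is $q+1$ for $i = 0$ and $q$ for $i \ge 1$. By (\ref{trace}), each of them has absolute value $q^{3j}$. Adding the contributions of $s = r$ and $s = r-1$, and using $q \ge 3$, we find that
\[
| u_v D_v(\theta) - q^{3r} | \le q^{3r-3} + 2 \sum_{j=0}^{r-1} q^{r+2j} \le q^{3r} \Big( \frac{1}{q^3} + \frac{2}{q^2-1} \Big) \le 3 q^{3r-2}. \qedhere
\]
\end{proof}

At the places in $S_f$ a qualitative statement is enough.

\begin{prop}
\label{bad}
Let $v \in S_f$. Then $D_v(\theta)$ is bounded independently of $\theta$, and there is a compact open subgroup $C_v \subset Z_v$ such that $D_v(\theta) = 0$ unless $\theta_v$ is trivial on $C_v$.
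\end{prop}

\begin{proof}
If $v$ is split, apply (\ref{splitdim}) with $r$ so large that $G_v(r) \subset K_v$ and $\mu_w$ is trivial on $Z_v(r)$.

If $v$ is nonsplit, fix the two characters in (\ref{GR}) and let $\psi$ be either of them. Let $X \subset \cS$ be the space fixed by the elements of $K_v$ of determinant 1, and let $g \in G_v$. The space $\omega_\psi(g)^{-1} X$ is fixed by $n(b)$ for all small $b$. By (\ref{omega}), and because $E_v$ is a field, its elements are supported in a common bounded set. It follows from (\ref{rho}) and (\ref{cov}) that $X$ is fixed by $\rho(c g e_1)$ for all small $c \in E_v$. By (\ref{basis}), three of the vectors $g e_1$ form a basis of $E_v^3$. Hence $X \subseteq \cS^M$ for a small lattice $M$, and $X$ is finite dimensional by (H). In particular, some open subgroup $K_v' \subset K_v$ acts trivially on $X$ under $\omega_\psi$. The $K_v$-fixed vectors of $\omega_\psi \otimes \theta_v \circ \det$ lie in $X$, so their dimension is at most $\dim X$, and is zero unless $\theta_v$ is trivial on the open subgroup $\det K_v'$. We take $C_v$ to be the intersection of these subgroups for the two choices of $\psi$.
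\end{proof}

We now count characters. Given compact open subgroups $C_v \subset Z_v$ for $v \in S_f$, put
\[
C(\gn) = \prod_{v \in S_f} C_v \prod_{v \notin S} Z_v(\ord_v \gn),
\]
and let $\Theta(\gn)$ be the set of $\theta \in \Theta$ that are trivial on $C(\gn)$. As $Z_\infty$ is compact, the group $Z(F) \cap C(\cO) \subset Z(\A_f)$ is finite, and we shrink the $C_v$ to make it trivial. Then $Z_\infty$ embeds in $Z(F) \backslash Z(\A) / C(\gn)$ as an open subgroup of index
\[
| Z(F) \backslash Z(\A_f) / C(\gn) | = h_C \prod_{v | \gn} u_v, \qquad \text{where} \quad h_C = | Z(F) \backslash Z(\A_f) / C(\cO) | < \infty.
\]
Each of the $2^{[F:\Q]}$ characters of $Z_\infty$ allowed in the definition of $\Theta$ has exactly this many extensions, so $|\Theta(\gn)| = 2^{[F:\Q]} h_C \prod_{v | \gn} u_v$. The products $\prod_{v \notin S} (1 \pm 3 q_v^{-2})$ converge to positive numbers, as $q_v \ge 3$. Proposition \ref{good} therefore shows that $\prod_{v \notin S} D_v(\theta) \asymp N\gn^3 / \prod_{v | \gn} u_v$ uniformly for $\theta \in \Theta(\gn)$, and so
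\begin{equation}
\label{count}
\sum_{\theta \in \Theta(\gn)} \prod_{v \notin S} D_v(\theta) \asymp N\gn^3.
\end{equation}

Take the $C_v$ to be contained in the groups given by Proposition \ref{bad}. By Propositions \ref{good} and \ref{bad}, only the characters in $\Theta(\gn)$ contribute to (\ref{drop}), and the factors at $S_f$ are bounded. Thus (\ref{count}) gives $\beta^1_{(2)}(Y(\gn)) \ll N\gn^3$.

\subsection{The lower bound}

This time we choose the groups $C_v$ first, subject only to $Z(F) \cap C(\cO) = 1$. The estimate (\ref{count}) does not involve the $K_v$, and so it remains available. For $v \in S_f$, take $K_v$ so small that every member of $\Pi_v(\theta_v)$ has a nonzero $K_v$-fixed vector whenever $\theta_v$ is trivial on $C_v$. This is possible at split places by (\ref{splitdim}). It is possible at nonsplit places because $Z_v / C_v$ is finite, so that only finitely many representations are involved.

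Let $\theta \in \Theta(\gn)$, and for each $v \notin S$ choose $\pi_v \in \Pi_v(\theta_v)$ with $\pi_v^{K_v(\gn)} \neq 0$. A supercuspidal representation is not spherical, so $\pi_v = \pi^n$ unless $v | \gn$. Since $S_f$ contains a nonsplit place, where we are free to take either $\pi^n$ or $\pi^s$, we can complete our choice to a member of $\Pi^+(\theta)$. Its term in (\ref{mats}) is at least $\prod_{v \notin S} \dim \pi_v^{K_v(\gn)}$. Summing over all choices and all $\theta \in \Theta(\gn)$, and applying (\ref{count}), we obtain
\[
\beta^1_{(2)}(Y(\gn)) \ge \sum_{\theta \in \Theta(\gn)} \prod_{v \notin S} D_v(\theta) \gg N\gn^3.
\]
This proves Theorem \ref{main}.

\begin{thebibliography}{MVW}

\bibitem[BG]{BG} A. Borel, H. Garland, \emph{Laplacian and the discrete spectrum of an arithmetic group}, Amer. J. Math. 105 (1983), 309--335.

\bibitem[CM]{CM} M. Cossutta, S. Marshall, \emph{Theta lifting and cohomology growth in $p$-adic towers}, Int. Math. Res. Not. (2013); arXiv:1106.2765.

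\bibitem[DG]{DG} R. Dalal, M. Gerbelli-Gauthier, \emph{Statistics of cohomological automorphic representations on unitary groups via the endoscopic classification}, arXiv:2212.12138.

\bibitem[Fe]{Fe} A. Ferrari, \emph{Th\'eor\`eme de l'indice et formule des traces}, Manuscripta Math. 124 (2007), 363--390.

\bibitem[GR]{GR} S. Gelbart, J. Rogawski, \emph{$L$-functions and Fourier--Jacobi coefficients for the unitary group $U(3)$}, Invent. Math. 105 (1991), 445--472.

\bibitem[G]{G} M. Gerbelli-Gauthier, \emph{Growth of cohomology of arithmetic groups and the stable trace formula: the case of $U(2,1)$}, arXiv:1910.06900.

\bibitem[Ha]{Ha} J. Haan, \emph{The local Gan--Gross--Prasad conjecture for $U(3) \times U(2)$: the non-generic case}, arXiv:1501.00885.

\bibitem[Ho]{Ho} R. Howe, \emph{On the character of Weil's representation}, Trans. Amer. Math. Soc. 177 (1973), 287--298.

\bibitem[K]{K} S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994), 361--401.

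\bibitem[L]{L} Y. Liu, \emph{Fourier--Jacobi cycles and arithmetic relative trace formula}, with an appendix by C. Li and Y. Zhu, Camb. J. Math. 9 (2021); arXiv:2102.11518.

\bibitem[M]{M} S. Marshall, \emph{Endoscopy and cohomology growth on $U(3)$}, Compos. Math. 150 (2014), 903--910. Our references are to the version arXiv:1301.7244 of January 2013.

\bibitem[MS]{MS} S. Marshall, S. W. Shin, \emph{Endoscopy and cohomology in a tower of congruence manifolds for $U(n,1)$}, Forum Math. Sigma 7 (2019); arXiv:1804.05047.

\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras, J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[Mo]{Mo} C. Moen, \emph{The dual pair $(U(3), U(1))$ over a $p$-adic field}, Pacific J. Math. 127 (1987), 141--154.

\bibitem[R1]{R1} J. Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Studies 123, Princeton University Press, 1990.

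\bibitem[R2]{R2} J. Rogawski, \emph{The multiplicity formula for $A$-packets}, in The zeta functions of Picard modular surfaces, Univ. Montr\'eal, 1992, 395--419.

\bibitem[SX]{SX} P. Sarnak, X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. 64 (1991), 207--227.

\bibitem[W]{W} J.-L. Waldspurger, \emph{D\'emonstration d'une conjecture de dualit\'e de Howe dans le cas $p$-adique, $p \neq 2$}, in Festschrift in honor of I. I. Piatetski-Shapiro, Part I, Israel Math. Conf. Proc. 2, 1990, 267--324.

\end{thebibliography}

\end{document}
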